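\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\name}[1]{\textsc{#1}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\Pfm}{P_{\mathrm{fm}}}
\newcommand{\Prnd}{P_{\mathrm{rnd}}}
\newcommand{\Pfc}{P_{\mathrm{fc}}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}

\title{The Price of Finite Memory and the Distance to $\omega$-Regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how much a player can lose by being restricted to finite memory, for every bounded Borel payoff and games on arbitrary graphs. Up to a factor of two, the worst-case loss is the uniform distance from the payoff to the $\omega$-regular step functions. The lower bound also holds for randomised finite-memory strategies, and for strategies with unlimited memory that use finitely many edges at each vertex.

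In particular, finite memory suffices for $\varepsilon$-optimal play exactly when the payoff is a uniform limit of $\omega$-regular step functions. For multiplayer games we obtain a transfer theorem without structural conditions on the payoffs, together with a converse.
\end{abstract}

\section{Introduction}

In reactive synthesis, a controller is a strategy in a game on a graph. The players push a token along the edges forever, the colours it meets form an infinite word, and a payoff function says how good this word is. One wants strategies that a finite automaton can carry out. Whether this is a real restriction depends on the payoff:
\begin{itemize}
\item For $\omega$-regular winning conditions, finite memory is enough on every graph \cite{BL,Zielonka}.
\item For discounted sums, memoryless strategies come arbitrarily close to the value on every graph.
\item For mean payoff, no memory is needed on finite graphs \cite{EM}, but finite memory fails on infinite graphs.
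\item Combinations, such as a discounted sum with a parity condition, are usually treated one by one.
\end{itemize}

\name{Le Roux} and \name{Pauly} \cite{LP16} gave a general criterion for a multiplayer game on a finite graph to have a finite-memory Nash equilibrium. It asks for uniform finite-memory determinacy of the associated win/lose threshold games, and for two structural properties of the preferences. In the extended version \cite{LP18} they ask for conditions that are necessary as well as sufficient.

We give such a condition for games on arbitrary graphs. There a player may be offered infinitely many ever better options, so the appropriate notions are $\varepsilon$-optimal strategies and $\varepsilon$-equilibria. The condition comes from an estimate that applies to every bounded Borel payoff $f$. Call the worst-case loss that finite memory causes in zero-sum games for $f$ its \emph{price}. Let $d(f)$ be the uniform distance from $f$ to the functions that take finitely many values, each on an $\omega$-regular set. Theorem~\ref{thm:price} states that
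\[
\tfrac12\, d(f)\ \le\ \text{price of finite memory for } f\ \le\ 2\,d(f).
\]
The same bounds hold if the strategies may randomise. They also hold if memory is unlimited, and we only require that finitely many edges be used at each vertex. Theorem~\ref{thm:multi} shows that $d$ governs finite-memory equilibria of multiplayer games in the same way.

The closest earlier result is due to \name{Bouyer}, \name{Randour} and \name{Vandenhove} \cite{BRV}. They showed that a win/lose condition is $\omega$-regular if both players can always do with deterministic strategies whose finite memory reads only colours. Real-valued payoffs cannot be handled by applying a win/lose theorem to each threshold: a payoff can have price zero although none of its non-trivial threshold conditions is $\omega$-regular (Example~\ref{ex:disc}). We obtain the approximating automata from a separation argument instead.

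Our upper bounds apply in particular to finite graphs. The lower bounds need infinite graphs, as does the theorem of \cite{BRV}. We do not characterise the payoffs for which finite memory suffices on finite graphs alone.

\section{Background}

Fix a non-empty set $C$ of colours, finite or not, with the discrete topology. A \emph{payoff} is a bounded Borel function $f:C^\omega\to\mathbb R$, and $\|f\|$ is its supremum norm. We write $\lambda$ for the empty word.

A \emph{game} consists of a directed graph $(V,E)$ of any cardinality without dead ends, an initial vertex, a finite set $A$ of players, a partition $(V_a)_{a\in A}$ of $V$, a payoff $f_a$ for each player, and a partial colouring of $V$ by $C$. Every infinite path must meet infinitely many coloured vertices. (Proposition~\ref{prop:full} deals with total colourings.) Finite paths from the initial vertex are \emph{histories}, and infinite ones are \emph{runs}. The \emph{trace} of a path is the sequence of colours on it, and player $a$ evaluates a run by applying $f_a$ to its trace.

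A \emph{strategy} of $a$ maps each history ending in $V_a$ to a successor of its last vertex. Strategies are deterministic unless stated otherwise. We consider three restricted kinds.
\begin{itemize}
\item A \emph{finite-memory} strategy is given by a finite set $M$, an initial element of $M$, an update function $M\times E\to M$, and a choice function $M\times V_a\to V$.
\item In a \emph{randomised finite-memory} strategy, the initial element and the values of the two functions are replaced by countably supported distributions, which are sampled afresh at each use. The other players see only the history.
\item A \emph{finite-choice} strategy is any strategy $s$ such that, for each $v\in V_a$, the set $\{s(h)\mid h\text{ ends in }v\}$ is finite.
\end{itemize}
A profile of strategies is an \emph{$\varepsilon$-equilibrium} if no player can raise her expected payoff by more than $\varepsilon$ by switching to some deterministic strategy, whatever its memory. For $\varepsilon=0$ this is a Nash equilibrium.

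A \emph{zero-sum game for $f$} has two players, Max with payoff $f$ and Min with payoff $-f$. A strategy of Max \emph{secures} $t$ if the expectation of $f$ is at least $t$ against every deterministic strategy of Min. For Min, replace ``at least'' by ``at most''. By Borel determinacy, which holds for arbitrary sets of moves \cite{Martin}, the supremum of what Max can secure equals the infimum of what Min can secure. This number is the \emph{value} $\val(g)$ of the game $g$. A strategy is \emph{$\ell$-optimal} if it secures $\val(g)-\ell$ for Max, or $\val(g)+\ell$ for Min.

\begin{definition}[Price]
Let $\Pfm(f)$ be the infimum of the $\ell\geq 0$ such that, in every zero-sum game for $f$, both players have $\ell$-optimal finite-memory strategies. Define $\Prnd(f)$ and $\Pfc(f)$ likewise, with randomised finite-memory strategies and with finite-choice strategies respectively.
\end{definition}

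All automata have finitely many states. Such an automaton distinguishes only finitely many kinds of letters, so the classical theory \cite{PP} applies even if $C$ is infinite. A subset of $C^\omega$ is \emph{$\omega$-regular} if a deterministic parity automaton accepts it. These sets form a Boolean algebra, which contains $ST^\omega$ for all regular $S,T\subseteq C^+$. Parity games on arbitrary graphs are determined, and each player has one memoryless strategy that wins from her whole winning region \cite{Zielonka}.

\begin{definition}[Distance to $\omega$-regularity]
An \emph{$\omega$-regular step function}, or \emph{step function} for short, is a payoff with finitely many values whose level sets are $\omega$-regular. Let $d(f)$ be the infimum of $\|f-r\|$ over all step functions $r$.
\end{definition}

Two sets $K_1,K_2\subseteq C^+$ are \emph{separable} if some regular language contains $K_1$ and is disjoint from $K_2$. This relation is symmetric. A \emph{rectangle} is a product of two sets, called its \emph{sides}.

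We use three basic facts about ultrafilters. A set that meets every member of an ultrafilter belongs to it. A function with finite range on a member is constant on some member. If a family of subsets of a non-empty set has no finite subfamily covering that set, then some ultrafilter contains no set of the family.

\section{The main theorems}

We first state the two results and explain the idea. The lemmata follow, and the section ends with the proofs of the theorems.

\begin{theorem}\label{thm:price}
Every payoff $f$ satisfies
\[
\tfrac12\,d(f)\ \le\ \Pfc(f)\ \le\ \Prnd(f)\ \le\ \Pfm(f)\ \le\ 2\,d(f).
\]
Moreover, for each $\ell>2d(f)$, a single automaton reading colours provides the memory for $\ell$-optimal strategies of both players in all zero-sum games for $f$.
\end{theorem}

\begin{theorem}\label{thm:multi}
Let $(f_a)_{a\in A}$ be payoffs, and let $d=\max_a d(f_a)$.
\begin{enumerate}
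\item Let $\varepsilon>2d$, which holds in particular if $\varepsilon>4\max_a\Pfc(f_a)$. Then there is $m\in\mathbb N$ such that every game with these payoffs has an $\varepsilon$-equilibrium in deterministic strategies with $m$ memory states.
\item Suppose that the family contains $-f_a$ for every $a$. If every game with these payoffs has an $\varepsilon$-equilibrium in randomised finite-memory strategies, then $d\le4\varepsilon$.
\end{enumerate}
Hence a family closed under negation admits finite-memory $\varepsilon$-equilibria, in all games and for all $\varepsilon>0$, iff each of its members is a uniform limit of $\omega$-regular step functions.
\end{theorem}

Most of the work goes into $d(f)\le2\Pfc(f)$. We let one player repeatedly choose a set of words from an ultrafilter, and the other a word from that set. A finite-choice strategy uses finitely many sets, and their intersection is still in the ultrafilter. By compactness we get a finite partition of $C^+$ such that $f$ varies little on $XB^\omega$ for any two cells $X,B$. However, such a partition need not have anything to do with automata.

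\begin{example}\label{ex:cos}
Let $C=\{a,b\}$, $f(a^nbw)=\cos n$ and $f(a^\omega)=0$. Classify finite words by whether they contain $b$, and by their number of leading $a$'s modulo $2\pi$, up to a small error. Then $f$ varies arbitrarily little on each $XB^\omega$. Yet $d(f)=1$, because $n\mapsto r(a^nb^\omega)$ is ultimately periodic for every step function $r$, while $\cos n$ is dense in $[-1,1]$ along every arithmetic progression.
\end{example}

We therefore add a second kind of move. While a word is being spelled out, the player who chose the set can be interrupted and asked to recall the rest of the word. With finitely many answers available she must sometimes recall it wrongly. We show that for two inseparable sets these errors can be steered so that the same word gets spelled from both. Thus inseparable cells lead to similar payoffs, and the other cells can be told apart by automata.

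\begin{definition}[Recall gadget and recall game]
Let $\mathcal K$ be a non-empty family of non-empty subsets of $C^+$. The gadget $J(\mathcal K)$ is played by a \emph{defender} and a \emph{challenger}. It has an \emph{entry} $e$, an \emph{exit} $\lambda$, and the following vertices and edges.
\begin{center}
\begin{tabular}{llll}
vertex & owner & colour & successors\\ \hline
$e$ & defender & none & $\langle K\rangle$ for $K\in\mathcal K$\\
$\langle K\rangle$, where $K\in\mathcal K$ & challenger & none & $[z]$ for $z\in K$\\
$[cz]$, where $c\in C$, $z\in C^*$ & challenger & $c$ & $z$\\
$z\in C^+$ & challenger & none & all $Z\subseteq C^+$ with $z\in Z$\\
$Z$, where $\emptyset\ne Z\subseteq C^+$ & defender & none & $[y]$ for $y\in Z$
\end{tabular}
\end{center}
A \emph{passage} is a path from the entry to the exit. The defender is \emph{honest} if she always answers a move from $z$ to $Z$ by moving to $[z]$.

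The \emph{recall game} $g(\mathcal X,\mathcal B)$ starts at the entry of a copy of $J(\mathcal X)$. The exit of this copy is identified with the entry of a copy of $J(\mathcal B)$, whose exit is identified with its own entry. Either Max or Min can be made the defender. We write $J(K)$ and $g(X,B)$ when the families are $\{K\}$, $\{X\}$ and $\{B\}$.
\end{definition}

Every third vertex of a run is coloured. Suppose that the challenger moves from $\langle K\rangle$ to $[z]$. If the defender is honest, the result is a passage with trace $z$. The same is true against any defender if the challenger only ever chooses singletons $Z$.

\begin{lemma}\label{lem:restrict}
Let $s$ be a finite-choice strategy of the defender that secures $t$ in $g(\mathcal X,\mathcal B)$. Let $X$ and $B$ be non-empty, and contained in all sets that $s$ chooses at the first and at the second entry respectively. Then the defender has a finite-choice strategy that secures $t$ in $g(X,B)$.
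\end{lemma}
\begin{proof}
Translate a history of $g(X,B)$ from left to right, replacing each vertex $\langle X\rangle$ or $\langle B\rangle$ by the vertex that $s$ chooses at that point. The next move of the challenger remains legal, by the assumed inclusions. At the vertices $Z$, answer as $s$ does on the translated history. This strategy is finite-choice, and each run compatible with it has the trace of a run compatible with $s$.
\end{proof}

For Lemmas~\ref{lem:partition} to~\ref{lem:cover}, fix a payoff $f$ and some $\ell>\Pfc(f)$. Call a pair $(X,B)$ of non-empty subsets of $C^+$ \emph{$t$-good} if, in $g(X,B)$, Max as defender secures $t-\ell$ and Min as defender secures $t+\ell$, both by finite-choice strategies. Since the challenger can choose singletons,
\begin{equation}\label{eq:good}
(X,B)\text{ is $t$-good and } w\in XB^\omega\quad\Longrightarrow\quad |f(w)-t|\le\ell .
\end{equation}

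\begin{lemma}\label{lem:partition}
There is a finite partition of $C^+$ such that every pair of its cells is $t$-good for some $t$.
\end{lemma}
\begin{proof}
Let $p,q$ be ultrafilters on $C^+$. We first find a good pair with $X\in p$ and $B\in q$.

Consider the following auxiliary game. Max chooses a member of $p$, and Min a word $x$ in it. Then, for $n=1,2,\dots$, Max chooses a member of $q$, and Min a word $u_n$ in it. The payoff is $f(xu_1u_2\cdots)$. By Borel determinacy this game has a value $t$.

As the defender in $g(p,q)$, Max can choose her sets as in the auxiliary game and be honest. So this game has value at least $t$.

Now let Min be the defender in $g(p,q)$. Let $\delta>0$, and let $\tau$ be a strategy of Min that secures $t+\delta$ in the auxiliary game. Min maintains an auxiliary play compatible with $\tau$. When he is at an entry, he forms the set of all words with which $\tau$ would answer some next move of Max in the auxiliary play. This set meets every member of the current ultrafilter, so it belongs to it, and Min chooses it. When Max picks a word $z$ from it, Min extends the auxiliary play by a move that $\tau$ answers with $z$, and by this answer. He then plays honestly. This secures $t+\delta$. So with Min as defender, $g(p,q)$ has value at most $t$.

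Since $\ell>\Pfc(f)$, the two defenders secure $t-\ell$ and $t+\ell$ by finite-choice strategies. Intersecting the finitely many sets that these two strategies choose at each entry gives $X\in p$ and $B\in q$. By Lemma~\ref{lem:restrict}, $(X,B)$ is $t$-good.

Applying this to the two projections of an ultrafilter on $C^+\times C^+$, we see that every such ultrafilter contains a rectangle $X\times B$ with $(X,B)$ good. So finitely many of these rectangles cover $C^+\times C^+$. Take as cells the atoms of the Boolean algebra generated by their sides. The product of any two cells is contained in one of the rectangles, so the pair is good by Lemma~\ref{lem:restrict}.
\end{proof}

The next lemma does not involve the payoff. It is the step that produces automata.

\begin{lemma}\label{lem:collision}
Let $K_1,K_2\subseteq C^+$ be inseparable. For $i=1,2$ let $s_i$ be a finite-choice strategy of the defender in $J(K_i)$. Then some passage compatible with $s_1$ and some passage compatible with $s_2$ have the same trace.
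\end{lemma}
\begin{proof}
Let $H$ be the set of pairs $(h_1,h_2)$ such that $h_i$ is a path from the entry of $J(K_i)$ compatible with $s_i$, the two paths have the same trace, and they end in words $z_1,z_2\in C^*$. Call $(z_1,z_2)$ the \emph{end} of the pair. We assume that no pair in $H$ has end $(\lambda,\lambda)$, and show that $K_1$ and $K_2$ are separable.

Let $H^+$ consist of the pairs in $H$ with $z_1,z_2\neq\lambda$. Say that $h_i$ \emph{can jump} to $y\in C^+$ if $s_i(h_iZ)=[y]$ for some $Z$ containing $z_i$. Call $(y_1,y_2)$ \emph{attainable} if it lies in $K_1\times K_2$, or if there is $(h_1,h_2)\in H^+$ such that $h_1$ can jump to $y_1$ and $h_2$ can jump to $y_2$. In either case there are compatible paths to $[y_1]$ and $[y_2]$ whose traces agree before the last vertex. Hence, for $c\in C$ and $y_1,y_2\in C^*$,
\begin{equation}\label{eq:cancel}
(cy_1,cy_2)\text{ is attainable}\quad\Longrightarrow\quad (y_1,y_2)\text{ is the end of a pair in }H.
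\end{equation}

\noindent\textbf{Claim.} Finitely many rectangles of attainable pairs cover the ends of all pairs in $H^+$.

\smallskip
Suppose not. Then there is an ultrafilter on $H^+$ such that, for every rectangle of attainable pairs, almost all $(h_1,h_2)$ end outside that rectangle. Here ``almost all'' refers to the ultrafilter. Put
\[
D_i=\{y\in C^+\mid h_i\text{ can jump to }y\text{ for almost all }(h_1,h_2)\}.
\]
Any two members of the ultrafilter intersect, so all pairs in $D_1\times D_2$ are attainable. Therefore, for some $i$, we have $z_i\in Z:=C^+\setminus D_i$ for almost all $(h_1,h_2)$. For these pairs the challenger can move from $z_i$ to $Z$. As $s_i$ has finitely many answers at $Z$, there is a single $y\in Z$ with $s_i(h_iZ)=[y]$ for almost all pairs. But then $y\in D_i$. This contradiction proves the claim.

\smallskip
Let $Y$ be the union of the rectangles from the claim, of $K_1\times K_2$, and of $\{\lambda\}\times C^+$ and $C^+\times\{\lambda\}$. Then $Y$ contains the end of every pair in $H$, and $(\lambda,\lambda)\notin Y$. Every pair of non-empty words in $Y$ is attainable. So by~\eqref{eq:cancel},
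\begin{equation}\label{eq:Y}
(cy_1,cy_2)\in Y\quad\Longrightarrow\quad(y_1,y_2)\in Y .
\end{equation}

Let $\mathfrak B$ be the finite Boolean algebra of subsets of $C^*$ generated by the sides of the rectangles that make up $Y$. For $L\subseteq C^*$, let $\overline L$ be the least member of $\mathfrak B$ containing $L$, and let $u^{-1}L=\{y\mid uy\in L\}$. Since $Y$ is a union of products of atoms, $L_1\times L_2\subseteq Y$ implies $\overline{L_1}\times\overline{L_2}\subseteq Y$.

Define a deterministic automaton whose states are the pairs $(L_1,L_2)\in\mathfrak B^2$ with $L_1\times L_2\subseteq Y$. It starts in $(K_1,K_2)$, and on the letter $c$ it moves from $(L_1,L_2)$ to $(\overline{c^{-1}L_1},\overline{c^{-1}L_2})$. This is again a state by~\eqref{eq:Y}. A state is accepting if $\lambda\in L_1$.

By induction, the state reached on a word $u$ satisfies $L_i\supseteq u^{-1}K_i$ for $i=1,2$. So every $u\in K_1$ is accepted. If $u\in K_2$, then $\lambda\in L_2$, and $(\lambda,\lambda)\notin Y$ forces $\lambda\notin L_1$. Thus the automaton separates $K_1$ from $K_2$.
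\end{proof}

\begin{lemma}\label{lem:cover}
We have $d(f)\le2\ell$.
\end{lemma}
\begin{proof}
Take the partition from Lemma~\ref{lem:partition}. Let $X,X'$ be inseparable cells, and likewise $B,B'$. We first show that
\begin{equation}\label{eq:four}
f(w)\le f(w')+4\ell\qquad\text{for all }w\in XB^\omega\text{ and }w'\in X'(B')^\omega .
\end{equation}
Let $(X,B)$ be $t$-good and $(X',B')$ be $t'$-good. Take a finite-choice strategy by which Max secures $t-\ell$ as the defender in $g(X,B)$, and one by which Min secures $t'+\ell$ as the defender in $g(X',B')$.

Lemma~\ref{lem:collision} gives compatible passages through $J(X)$ and $J(X')$ with the same trace. After these histories the two strategies induce finite-choice strategies in $J(B)$ and $J(B')$, so the lemma applies again, and so on forever. We obtain two runs, one compatible with each strategy, that have the same trace $w''$. Hence $t-\ell\le f(w'')\le t'+\ell$. With~\eqref{eq:good} we get $f(w)\le t+\ell\le t'+3\ell\le f(w')+4\ell$.

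Now choose a regular separator for each separable pair of cells. Let $\sim$ be a congruence of finite index on $C^+$ such that each separator is a union of classes. The classes are regular, and any two cells that meet the same class are inseparable.

Consider the sets $ST^\omega$, where $S,T$ are classes with $ST\subseteq S$ and $TT\subseteq T$. There are finitely many of them, they are $\omega$-regular, and by Ramsey's theorem they cover $C^\omega$ \cite{PP}. Let $w=xu_1u_2\cdots$ with $x\in S$ and all $u_n\in T$. Colour each pair $i<j$ by the cell of $u_{i+1}\cdots u_j$. An infinite homogeneous set regroups the factorisation so that its first factor lies in $S$, and all other factors lie in $T$ and in one cell. So $w\in XB^\omega$ for some cell $X$ meeting $S$ and some cell $B$ meeting $T$.

This applies to every word in $ST^\omega$. By~\eqref{eq:four}, the values of $f$ on $ST^\omega$ therefore lie in an interval of length $4\ell$. Make the sets $ST^\omega$ disjoint by taking differences, and assign to each the midpoint of its interval. The resulting step function is within $2\ell$ of $f$.
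\end{proof}

To neutralise randomisation, we let the opponent reject a move and ask for another one. A countdown must limit the number of rejections, and a strategy could adapt its probabilities to the countdown. We prevent this by counting down through a large ordinal.

\begin{lemma}\label{lem:random}
For every zero-sum game $g$ for $f$ there is a zero-sum game $g'$ for $f$, with $\val(g')\ge\val(g)$, that has the following property. If a randomised finite-memory strategy of Max secures $t$ in $g'$, then for every $\delta>0$ a finite-choice strategy of Max secures $t-\delta$ in $g$.
\end{lemma}
\begin{proof}
Let $\kappa$ be a cardinal larger than $|V|+\aleph_0$. Change each vertex $v$ of Max as follows. The vertex keeps its colour, but now belongs to Min, who moves to some $(v,\alpha)$ with $\alpha<\kappa$. There Max \emph{proposes} a successor $v'$ of $v$ in $g$, by moving to $(v,\alpha,v')$. Then Min either accepts and moves to $v'$, or rejects and moves to some $(v,\beta)$ with $\beta<\alpha$. The new vertices are uncoloured. As the ordinals decrease, some proposal is eventually accepted. Max can imitate any strategy from $g$ by insisting on its move, so $\val(g')\ge\val(g)$.

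Let $s$ be a randomised finite-memory strategy that secures $t$ in $g'$. At $(v,\alpha)$, select for each memory state one proposal that has positive probability. This gives a finite set $F$ of successors of $v$ and a rational $\eta\in(0,1]$ such that, whatever has happened before, the proposal at $(v,\alpha)$ lies in $F$ with probability at least $\eta$. There are at most $|V|+\aleph_0$ pairs $(F,\eta)$. So for each $v$, some pair $(F_v,\eta_v)$ occurs for an infinite set $O_v$ of ordinals $\alpha$.

Let $g_F$ be $g$ with the moves of Max at each $v$ restricted to $F_v$. All strategies of Max in $g_F$ extend to finite-choice strategies in $g$, so it suffices to show that $\val(g_F)\ge t$.

Let $\delta>0$, and let $\tau$ be a strategy of Min that secures $\val(g_F)+\delta$ in $g_F$. In $g'$, let Min follow $\tau$ at his original vertices. On the $n$-th visit ($n\ge1$) to a former vertex of Max, say $v$, he takes $N\ge1$ with $(1-\eta_v)^N\le\delta2^{-n}$. He goes through $N$ elements of $O_v$ in decreasing order, and accepts the first proposal in $F_v$. If there is none, he accepts the last proposal and plays arbitrarily from then on. The probability that this ever happens is at most $\delta$. If it never happens, the trace is that of a run of $g_F$ compatible with $\tau$. Hence $t\le\val(g_F)+\delta+2\delta\|f\|$, and we let $\delta$ tend to $0$.
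\end{proof}

The last lemma combines standard constructions.

\begin{lemma}\label{lem:step}
Let $(r_a)_{a\in A}$ be step functions. There is an automaton reading colours, with state set $Q$, such that:
\begin{enumerate}
\item In every zero-sum game for some $r_a$, both players have $0$-optimal strategies with this automaton as memory.
\item Every game with payoffs $(r_a)_{a\in A}$ has a Nash equilibrium whose strategies use $|Q|(|A|+1)$ memory states.
\end{enumerate}
\end{lemma}
\begin{proof}
The level sets of the $r_a$ have finitely many Boolean combinations. Take the product of deterministic parity automata for all of them. Given a game, call the pairs in $V\times Q$ \emph{positions}, the automaton being idle on uncoloured vertices. On the graph of positions, each Boolean combination is a parity condition.

1. Let $t$ be the value of the game. As $r_a$ has finite range, Max can enforce $r_a\ge t$ and Min can enforce $r_a\le t$. Both can do so by memoryless strategies on positions.

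2. For a history $h$, let $t_a(h)$ be the largest value of $r_a$ that $a$ can secure after $h$ against all other players together. Build a run $\rho$ as follows. Each player $a$ follows a strategy that secures the current $t_a(h)$, and replaces it only when $t_a(h)$ increases. Then $t_a(h)$ never decreases along $\rho$, so $a$ eventually keeps one strategy. Consequently the payoff $t_a^*$ of $a$ on $\rho$ satisfies $t_a^*\ge t_a(h)$ for every prefix $h$ of $\rho$.

Let $G$ be the subgraph formed by the positions and edges that $\rho$ uses. From no position of $G$ can $a$ enforce $r_a>t^*_a$. So the other players have a joint memoryless strategy $\tau_a$, on the full graph of positions, that enforces $r_a\le t^*_a$ from all positions of $G$. Next, view $G$ as a one-player game whose objective is ``$r_a=t^*_a$ for all $a$''. The run $\rho$ wins it, so some memoryless strategy $\pi$ does too.

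Let everyone follow $\pi$ until some player $a$ first moves differently, and let the others follow $\tau_a$ from then on. The memory holds the state in $Q$ and the name of the first deviator, if any. Without deviation $a$ receives $t^*_a$, and by deviating alone she receives at most $t^*_a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:price}]
The first inequality follows from Lemma~\ref{lem:cover}, by letting $\ell$ decrease to $\Pfc(f)$.

For the second, let $\ell>\Prnd(f)$ and let $g$ be a zero-sum game for $f$. In the game $g'$ of Lemma~\ref{lem:random}, a randomised finite-memory strategy of Max secures $\val(g)-\ell$. So in $g$ she has $(\ell+\delta)$-optimal finite-choice strategies for all $\delta>0$. The argument for Min is symmetric. The third inequality is immediate.

Finally let $\ell>2d(f)$, and take a step function $r$ with $\|f-r\|\le\ell/2$. In any game the values for $f$ and for $r$ differ by at most $\ell/2$. So the strategies that Lemma~\ref{lem:step}.1 provides for $r$ are $\ell$-optimal for $f$.
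\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:multi}]
1. By Theorem~\ref{thm:price}, $2d\le4\max_a\Pfc(f_a)$. Given $\varepsilon>2d$, take step functions with $\|f_a-r_a\|\le\varepsilon/2$. The Nash equilibrium from Lemma~\ref{lem:step}.2 is an $\varepsilon$-equilibrium for the $f_a$.

2. A zero-sum game $g$ for $f_a$ is a game for the family in which only two players own vertices. Take an $\varepsilon$-equilibrium in randomised finite-memory strategies, and let $t$ be the expectation of $f_a$ under it. The strategy of Max secures $t-\varepsilon$, and that of Min secures $t+\varepsilon$. So $|\val(g)-t|\le\varepsilon$, and both strategies are $2\varepsilon$-optimal. Thus $d(f_a)\le2\Prnd(f_a)\le4\varepsilon$.
\end{proof}

\section{Discussion}

\subsubsection*{Comparison to previous work}

The theorem of \name{Le Roux} and \name{Pauly} \cite{LP16} concerns one game on a finite graph, and yields an exact equilibrium. The hypothesis of Theorem~\ref{thm:multi} concerns all graphs, and the equilibria are approximate. In return we need no prefix-linearity, no Mont condition and no assumption on threshold games. A uniform memory bound is now a conclusion, and the criterion has a converse. Finite-memory equilibria on infinite graphs were constructed for several specific objectives by \name{Main} \cite{Main}.

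For finite graphs, \name{Gimbert} and \name{Zielonka} \cite{GZ} characterised the preferences with memoryless optimal strategies for both players. This was extended to a fixed memory reading colours in \cite{BLORV}. For infinite graphs, \name{Colcombet} and \name{Niwi\'nski} \cite{CN} showed that prefix-independent conditions with memoryless determinacy on edge-coloured graphs are parity conditions. \name{Berthon} and \name{Le Roux} \cite{BLR} treat vertex colours, and \cite{BRV} treats memory that reads colours. Whether the restriction to such memory matters is asked in \cite{BRV,Koz}. For conditions that are finite-memory determined for both players, over finitely many colours, Proposition~\ref{prop:full} applied to indicator functions shows that it does not. The results of \cite{CN,BLR,BRV} concern win/lose conditions and deterministic strategies. We know of no earlier counterpart for real-valued payoffs or for randomised strategies, and of no earlier general estimate of the loss.

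Several ingredients are borrowed. Games in which a player must pick a vertex from a set named by her opponent were used by \name{Ohlmann} \cite{Ohl} and by \name{Casares} and \name{Ohlmann} \cite{CO} to build universal graphs. Lemma~\ref{lem:collision} is modelled on the regular separability of well-structured transition systems, due to \name{Czerwi\'nski} et al.\ \cite{WSTS} and extended by \name{Keskin} and \name{Meyer} \cite{KM}. There, too, a finitely presented inductive invariant is turned into an automaton, with a well-quasi-order in the place of finite choice. The self-duality of ultrafilter games used in Lemma~\ref{lem:partition} is folklore, and the Ramsey argument in Lemma~\ref{lem:cover} goes back to \name{B\"uchi}. Lemma~\ref{lem:step}.2 uses guarantees and threats as in \cite{TR,LP16}.

\subsubsection*{On threshold games}

For win/lose conditions the price is either $0$ or $1$, even with randomisation.

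\begin{corollary}\label{cor:winlose}
Let $W\subseteq C^\omega$ be Borel and not $\omega$-regular. Then there is a game with winning condition $W$ in which one player has a winning strategy, but each of her randomised finite-memory strategies can be held to an arbitrarily small probability of winning.
\end{corollary}
\begin{proof}
A step function at distance less than $1/2$ from the indicator function $1_W$ would show that $W$ is $\omega$-regular. So $d(1_W)=1/2$, and $\Pfc(1_W)>0$. Hence in some game the winner has no winning finite-choice strategy. By symmetry let the winner be Max, and apply Lemma~\ref{lem:random}.
\end{proof}

In particular the constant $2$ in the upper bound of Theorem~\ref{thm:price} is optimal. The next example shows that a payoff can have price $0$ while all its non-trivial threshold conditions have price $1$.

\begin{example}\label{ex:disc}
Let $C=\{0,1\}$ and $f(w)=\sum_{n\ge0}(2/3)^nw_n$. The range of $f$ is $[0,3]$, and truncating the sum shows that $d(f)=0$. Let $0<t<3$. After the letter $c$, the condition $f\ge t$ turns into $f\ge\frac32(t-c)$. At least one letter keeps the threshold in $(0,3)$. Repeating a suitable letter brings it into $(1,2)$, where both letters do.

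If $t$ is irrational, the thresholds obtained along any such sequence of letters are pairwise distinct. If $t$ is rational, then in $(1,2)$ one of the two letters produces a threshold with even denominator in lowest terms, and every further letter raises the power of $2$ in the denominator. In both cases $\{f\ge t\}$ has infinitely many residuals, so it is not $\omega$-regular. The same argument applies to $\{f>t\}$.
\end{example}

\subsubsection*{On uncoloured vertices}

With finitely many colours, the lower bound for deterministic strategies does not need uncoloured vertices.

\begin{proposition}\label{prop:full}
Let $C$ be finite. Suppose that in every zero-sum game for $f$ with all vertices coloured, both players have $\ell$-optimal finite-choice strategies. Then $d(f)\le2\ell$.
\end{proposition}
\begin{proof}
For $x\in C^3$, regard $f_x(w)=f(xw)$ as a payoff over the alphabet $C^3$. Step functions approximating the $f_x$ combine into one approximating $f$, so it suffices to show that $d(f_x)\le2\ell$. Lemmas~\ref{lem:partition} to~\ref{lem:cover} use the choice of $\ell$ only to obtain $\ell$-optimal finite-choice strategies in recall games.

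The vertices of a recall game for $f_x$ have phases $0,1,2$, which are visited cyclically from $0$, and exactly those of phase $2$ are coloured. Build a game on $V\times C^3$ whose second component is initially $x$, and is replaced by the colour of $v$ whenever the token leaves a coloured vertex $v$. Colour $(v,y_0y_1y_2)$ by $y_i$, where $i$ is the phase of $v$. A run with trace $w$ now has trace $xw$, so this is an equivalent game for $f$ with all vertices coloured. Each old vertex has finitely many copies, so finite-choice strategies in the new game are finite-choice in the old one.
\end{proof}

The proposition also covers graphs with coloured edges, since every edge can be given the colour of its source. It fails for infinite $C$. \name{Gr\"adel} and \name{Walukiewicz} \cite{GW} proved memoryless determinacy, with all vertices coloured from $\mathbb N$, for the condition that the least colour seen infinitely often is even or does not exist. This condition distinguishes all even colours, so it is not $\omega$-regular.

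\subsubsection*{On infinite graphs}

Mean payoff over $\{0,1\}$ needs no memory on finite graphs \cite{EM}. Its distance from the step functions is nevertheless $1/2$, because a step function takes the same value on all words $(0^{m!}1^{n!})^\omega$ with $m$ and $n$ large. Infinite branching is needed as well. On finitely branching graphs the maxima and minima in the optimality equations of a discounted game are attained. So there the threshold games of Example~\ref{ex:disc} are won without memory.

\subsubsection*{Applications}

Good finite-memory strategies for two payoffs give no evident strategy for their sum. Theorem~\ref{thm:price} provides one.

\begin{corollary}\label{cor:closure}
The payoffs with $\Pfm(f)=0$ are closed under uniform limits, and under forming $\varphi(f_1,\dots,f_k)$ for continuous $\varphi:\mathbb R^k\to\mathbb R$. They are also closed under the temporal operators
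\[
(\mathsf Xf)(w)=f(w_{\ge1}),\qquad (f\,\mathsf U\,f')(w)=\sup_{n\ge0}\,\min\bigl(\{f'(w_{\ge n})\}\cup\{f(w_{\ge i})\mid i<n\}\bigr),
\]
where $w_{\ge n}$ is $w$ without its first $n$ letters.
\end{corollary}
\begin{proof}
These payoffs form the closure of the step functions. Each of the operations is continuous for the supremum norm, and maps step functions to step functions. For $\mathsf U$, note that $\{f\,\mathsf U\,f'\ge t\}$ is the Boolean ``until'' of $\{f\ge t\}$ and $\{f'\ge t\}$ when $f,f'$ have finite range.
\end{proof}

On finite graphs this closure fails. The upper densities of $0$ and of $1$ are both mean payoffs. A lone player who chooses the letters freely can make their minimum equal to $1$, but gets at most $1/2$ with a finite-memory strategy.

Every continuous combination of discounted sums and $\omega$-regular conditions has price zero. This includes combinations of discounted and parity objectives, which in general violate the hypotheses of \cite{LP16}. That paper also leaves open the logics $\mathrm{LTL}[\mathcal F]$ and $\mathrm{LTL}[\mathcal D]$ of \cite{ABK}. Formulae of the first define step functions. Formulae of the second have price zero by Corollary~\ref{cor:closure}, since a discounted ``until'' is the uniform limit of its finite unfoldings. By Theorem~\ref{thm:multi}, players with any mixture of these payoffs have finite-memory $\varepsilon$-equilibria, with memory that does not depend on the graph.

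Three questions remain open. We do not know the best constant in the lower bound of Theorem~\ref{thm:price}. Our recall games are uncountable, and we do not know whether countable graphs suffice for the lower bound on $\Pfm$ for real-valued payoffs. Finally, we do not know whether Proposition~\ref{prop:full} extends to randomised strategies.

\end{document}
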